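# Driving convection by a heat current that responds to the plate temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of oscillatory convection in a binary fluid layer is analyzed for a heater whose total output depends linearly on the temperature history of the lower plate. A fixed temperature difference and a fixed heat current are limiting cases. A sharp stability criterion for small traveling and standing waves is derived from the full field equations. If one explicit coupling constant is nonzero, either wave can be made stable at will, however strongly it bifurcates backwards, and the standing wave needs no phase pinning. For no-slip, impermeable plates, weak negative Soret coupling, and small Lewis number, this condition is proved to hold. In the same regime a fixed heat current is proved to stabilize neither wave at onset.

---

The source that keeps a pattern forming system out of equilibrium takes part in its dynamics. The stability of current filaments in a semiconductor depends on the external circuit, which may be made active [1]. Likewise, a fluid layer can behave differently when the heat current is imposed instead of the temperature difference [2]. This raises the question of which unstable structures can be stabilized by the choice of source alone, if the source acts uniformly on the system and has no information about the spatial pattern.

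Matura and Lücke [3] compared the two thermal drivings numerically for ethanol-water mixtures. They found that a fixed heat current stabilizes parts of the backward branches of traveling waves (TWs) and standing waves (SWs). Whether it reverses the bifurcation itself depends on the initial slope of the Nusselt number. Their SWs were stable only with an enforced mirror symmetry.

Other known methods use additional input. Unstable TWs have been controlled by measuring the wave pattern [4], and SWs can be stabilized by an external modulation at twice the Hopf frequency [5]. In control theory it is known that feedback through stable modes changes the cubic coefficient of a Hopf bifurcation with one critical pair of modes [6].

Here we combine the active load of [1] with the mechanisms of [5,6] and obtain three results. The first decides the stability of small TWs and SWs for a general linear heater law. The second constructs laws that stabilize either wave with no restriction on the slopes. The third verifies the required hypotheses for the field equations with realistic plates, in a regime where a fixed current fails. All three concern the neighborhood of onset.

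We consider straight rolls in an $x$–$z$ cross section. In thermal diffusion units, with temperatures measured as Rayleigh numbers, the velocity $\mathbf u=(u,w)$, temperature $T$, and concentration $C$ obey

$$
\begin{aligned}
\sigma^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u&=-\nabla p+\nabla^2\mathbf u+(T+C)\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\\
(\partial_t+\mathbf u\cdot\nabla)T&=\nabla^2T,\\
(\partial_t+\mathbf u\cdot\nabla)C&=L\nabla^2(C-\psi T).
\end{aligned}\tag{1}
$$

Here $\sigma$ is the Prandtl number, $L$ the Lewis number, and $\psi$ the separation ratio. All fields are periodic in $x$, and the total concentration is fixed. The plates at $z=0,1$ are no-slip and impermeable, $\partial_z(C-\psi T)=0$. They are also isothermal, with $T=\Delta T(t)$ at the bottom and $T=0$ at the top. The injected heat current is $Q=-\overline{\partial_zT}|_{z=0}$, where the bar is the lateral mean. The Nusselt number is $N=Q/\Delta T$.

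Let $R=\Delta T_c=Q_c$ be the threshold of convection and $\epsilon=\Delta T/R-1$. We compare *(i)* fixed $\epsilon$, called TT driving as in [3], *(ii)* fixed $\rho=Q/R-1$, called QT driving, and *(iii)* the heater law

$$
Q/R-1=\rho-Y(\partial_t)\,\epsilon \tag{2}
$$

with constant control parameter $\rho$. The function $Y(\lambda)$ is real rational and finite at infinity, with all poles in $\operatorname{Re}\lambda<0$. Thus $Y(\partial_t)$ stands for a stable linear filter acting on the plate temperature. We define the impedance

$$
Z(\lambda)=\frac1{q\coth q+Y(\lambda)},\qquad q=\sqrt\lambda, \tag{3}
$$

and call the law *admissible* if $Z$ has no pole in $\operatorname{Re}\lambda\ge0$. Then $Z(0)>0$ by continuity along the positive real axis. Note that

$$
\operatorname{Re}(q\coth q)=1+2\sum_{j\ge1}\operatorname{Re}\frac{\lambda}{\lambda+j^2\pi^2}\ge1\qquad(\operatorname{Re}\lambda\ge0). \tag{4}
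$$

So QT driving, $Y=0$, is admissible. TT driving corresponds to $Z=0$.

By a *Hopf point* we mean the following situation under TT driving at $\epsilon=0$. The only eigenvalues of the conductive state with $\operatorname{Re}\lambda\ge0$ are $\pm i\omega$, with $\omega>0$. They occur only in the Fourier sectors $e^{\pm ikx}$ and are algebraically simple in each. Finally, $\mu=\partial_\epsilon\lambda$ has real part $\mu_r>0$.

The critical fields $(w,T,C)$ are then $(Ae^{ikx}+Be^{-ikx})(W,\Theta,X)(z)+\text{c.c.}$, with $A,B\propto e^{i\omega t}$. We normalize the adjoint mode so that resonant sources $j_Te^{ikx}$ and $j_Ce^{ikx}$ in the $T$ and $C$ equations add $\int(\Theta^\dagger j_T+X^\dagger j_C)$ to $\dot A$. Integrals run over $0<z<1$, primes are $z$-derivatives, and a star denotes complex conjugation.

For $\lambda=2i\omega$ put $\chi=q\cosh[q(1-z)]/\sinh q$. Let $\chi_C$ solve $\lambda\chi_C=L(\chi_C-\chi)''$ with $\chi_C=\chi$ at the plates. We need the numbers

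$$
\begin{gathered}
n=\frac2R\operatorname{Re}\!\int W^*\Theta,\qquad h=\frac2R\int\chi W\Theta,\\
m=R\int(\Theta^\dagger\chi+\psi X^\dagger\chi_C)W^*,\qquad \Gamma=\frac{mh}{2\mu_rn}.
\end{gathered}\tag{5}
$$

They involve only the linear problem. The linear heat equation gives $n=2R^{-2}\int(|\Theta'|^2+k^2|\Theta|^2)>0$.

Under TT driving the TW branch starts as $\epsilon\simeq K_{TW}(N-1)$. The SW branch starts as $\epsilon\simeq K_{SW}(\langle N\rangle-1)$, with brackets denoting the time average. The TW slope used in [3] is $s=1/K_{TW}$. Below, "stable" means nonlinearly asymptotically stable, up to shifts in $x$ and $t$, against all small perturbations in the periodic cell. No mirror symmetry is imposed.

**Result 1.** *At a Hopf point and for an admissible law, put*

$$
\tilde K_{TW}=K_{TW}+Z(0),\qquad \tilde K_{SW}=K_{SW}+Z(0)+\operatorname{Re}[\Gamma Z(2i\omega)]. \tag{6}
$$

*Small TWs are stable if $0<\tilde K_{TW}<\tilde K_{SW}$. Small SWs are stable if $0<\tilde K_{SW}<\tilde K_{TW}$. Each wave is unstable if one of its two inequalities is strictly reversed.*

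To prove this, subtract the conductive state, which has $\epsilon=Z(0)\rho$, and append the filter variables to the fields. The heater law and impermeability are natural boundary conditions of the weak form. That form satisfies a Gårding inequality once the $C$ equation is given a small weight, because the heater terms are of lower order by the trace inequality. The linear operator therefore generates an analytic semigroup and has compact resolvent. Advection is smooth on a fractional power space of exponent below one. Hence the center manifold theorem and its stability principle apply [7].

The law changes the linear operator only on $x$-independent fields. There the temperature deviation obeys $\partial_t\bar\theta=\bar\theta''-f'$, where $f=\overline{w\theta}$ vanishes at the plates. Take a component proportional to $e^{\lambda t}$, multiply by $\sinh[q(1-z)]/\sinh q$, and integrate by parts. With $\chi$ evaluated at this $\lambda$, one finds

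$$
\delta Q=R\,q\coth q\;\delta\epsilon+\int\chi f .
$$

Together with (2) this gives

$$
\delta\epsilon=-\frac{Z(\lambda)}R\int\chi f. \tag{7}
$$

For $f=0$ this shows that an admissible law creates no eigenvalue with $\operatorname{Re}\lambda\ge0$. The critical modes and their adjoints are thus those of TT driving, and the normal form is

$$
\dot A=\big[i\omega+\mu Z(0)\rho+\tilde a|A|^2+\tilde b|B|^2\big]A+\dots \tag{8}
$$

together with its mirror image $A\leftrightarrow B$.

The cubic coefficients are projections of the advective coupling between first and second order fields. Among the latter, only the $x$-independent ones differ from their TT values. They are driven by

$$
f=2\operatorname{Re}(W^*\Theta)(|A|^2+|B|^2)+(2W\Theta AB+\text{c.c.}).
$$

By (7), the difference is the purely diffusive response to the plate temperature

$$
\delta\epsilon=-nZ(0)(|A|^2+|B|^2)-[hZ(2i\omega)AB+\text{c.c.}]. \tag{9}
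$$

The static part of (9) acts like a shift of $\epsilon$. An oscillating part $\hat\epsilon\propto e^{2i\omega t}$ produces the mean gradients $-R\hat\epsilon\chi$ of $T$ and $-\psi R\hat\epsilon\chi_C$ of $C$. Their advection by $B^*W^*e^{ikx}$ adds $m\hat\epsilon B^*$ to $\dot A$. In terms of the TT coefficients $a,b$ we therefore have exactly

$$
\tilde a=a-\mu nZ(0),\qquad \tilde b=b-\mu nZ(0)-mhZ(2i\omega). \tag{10}
$$

Since $\langle N\rangle-1\simeq n(|A|^2+|B|^2)$, we have $K_{TW}=-a_r/(\mu_rn)$ and $K_{SW}=-(a_r+b_r)/(2\mu_rn)$. The same expressions with tildes give (6).

We now use the standard stability theorem for Hopf bifurcations with $O(2)$ symmetry [8]. To leading order, the real parts of the nontrivial small Floquet exponents are $2\tilde a_r|A|^2$ and $(\tilde b_r-\tilde a_r)|A|^2$ for TWs, and $2(\tilde a_r\pm\tilde b_r)|A|^2$ for SWs. Their signs give Result 1. ∎

Consider first what this means for TWs. They have constant $Q$ and $\Delta T$, so the TWs under (2) are exactly the TT solutions, placed at $\rho=(1+\epsilon)N-1+Y(0)\epsilon$. QT driving has $Z(0)=1$ and turns a backward branch forward only if $s<-1$ [9].

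This restriction is removed by the static law $Y=-\gamma$, in which the heating rises with the plate temperature. By (4) it is admissible for every $\gamma<1$, and $Z(0)=1/(1-\gamma)$. Every backward branch, $s<0$, thus becomes forward for

$$
1+s<\gamma<1. \tag{11}
$$

The same proof applies at a simple stationary threshold, where only the static part of (9) occurs. There (11) stabilizes every backward branch of rolls near onset.

For SWs, Eqs. (6) and (9) give

$$
\langle\epsilon\rangle\simeq\{K_{SW}+\operatorname{Re}[\Gamma Z(2i\omega)]\}(\langle N\rangle-1).
$$

With $Z=\tanh q/q$, the second term is the leading departure from the reflection symmetry between TT and QT diagrams that was observed for SWs in [3]. This term also lets the heater choose between the two waves.

**Result 2.** *At a Hopf point with $\Gamma\ne0$, admissible laws with a filter of order at most two realize every pair $(\tilde K_{TW},\tilde K_{SW})$ with $\tilde K_{TW}>K_{TW}$. In particular, one such law makes all sufficiently small TWs stable, and another makes all sufficiently small SWs stable. If $\Gamma=0$, no admissible law changes $\tilde K_{SW}-\tilde K_{TW}$.*

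The last sentence follows from (6). For the construction, choose $\gamma<1$ with $1/(1-\gamma)=\tilde K_{TW}-K_{TW}$. Put $D(\lambda)=q\coth q-\gamma$ and $D_2=D(2i\omega)$.

As $\xi$ ranges over $\operatorname{Re}\xi>0$, its square covers the plane except for a ray. Hence $\operatorname{Re}(\Gamma\xi^2/D_2)$ takes every real value. Fix $\xi$ so that it equals the value of $\operatorname{Re}[\Gamma Z(2i\omega)]$ required in (6). For small $\nu>0$ set

$$
Y(\lambda)=-\gamma+\frac{\nu\lambda(\alpha_0+\alpha_1\lambda)}{(\lambda-2i\omega+\nu\xi)(\lambda+2i\omega+\nu\xi^*)}, \tag{12}
$$

with the real numbers $\alpha_0,\alpha_1$ determined by

$$
\alpha_0+2i\omega\alpha_1=D_2(\xi^{-1}-\xi)\,\frac{4i\omega+\nu\xi^*}{2i\omega}.
$$

This filter is stable. Substitution gives $Z(0)=1/(1-\gamma)$ and $Z(2i\omega)=\xi^2/D_2$, as required.

It remains to prove admissibility. Suppose that $1/Z$ has zeros with $\operatorname{Re}\lambda\ge0$ along a sequence $\nu\to0$. By conjugation we may take $\operatorname{Im}\lambda\ge0$. In this quadrant $|D|\ge1-\gamma$ by (4), while the fraction in (12) is bounded by

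$$
\text{const}\cdot\frac{\nu(1+|\lambda|)}{|\lambda-2i\omega+\nu\xi|}.
$$

The zeros therefore have the form $\lambda=2i\omega+\nu y$, with $y$ bounded and $\operatorname{Re}y\ge0$. A limit point $y$ satisfies

$$
0=D_2\Big(1+\frac{\xi^{-1}-\xi}{y+\xi}\Big)=D_2\,\frac{y+\xi^{-1}}{y+\xi}.
$$

This is impossible because $\operatorname{Re}\xi^{-1}>0$. ∎

We now evaluate these conditions for the field equations. We use the following classical results for the pure fluid between no-slip plates [10,11]. The neutral curve has a unique minimum $R_0=1707.762$ at $k_c\approx3.117$, so that $9.71<k_c^2<9.72$. The rolls bifurcating there have $\epsilon\simeq K_0(N-1)$, with

$$
K_0=0.69942-0.00472/\sigma+0.00832/\sigma^2. \tag{13}
$$

The idea of expanding TWs about this state is due to Bensimon, Pumir, and Shraiman [12]. They and Schöpf and Zimmermann [13] calculated backward TW bifurcations under TT driving. Here we need a controlled limit and a bound that separates $s$ from $-1$.

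**Result 3.** *Let $\sigma\ge1$, and let the lateral period be a multiple of $2\pi/k_c$. There is a $\psi_0>0$ such that, for each $\psi\in(-\psi_0,0)$ and all sufficiently small $L>0$, Eqs. (1) have a Hopf point with $k=k_c$ and*

$$
\Gamma\ne0,\qquad -0.85<s<-0.49. \tag{14}
$$

*Small TWs and small SWs are then both unstable under TT driving and under QT driving. Either can be made stable by a law of the form (12).*

The last two sentences follow from (14) and Results 1 and 2. Indeed, $\tilde K_{TW}<0$ for TT and for QT, which also forces $\tilde K_{SW}<0$ or $\tilde K_{SW}>\tilde K_{TW}$. We prove (14) by letting first $L\to0$ and then $\psi\to0$.

We begin with the linear problem. Write $M=k^2-\partial_z^2$ and $(f,g)=\int fg$, and let $\|\cdot\|$ be the $L^2$ norm. Let $G_\lambda=(M+\lambda)^{-1}$ with Dirichlet conditions, $G=G_0$, and $S=(\lambda+LM)^{-1}$ with Neumann conditions. The $T$ and $C$ equations give

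$$
\Theta=RG_\lambda W,\qquad X=\psi R[S+(1-\lambda S)G_\lambda]W.
$$

With $\Psi=k^2R|\psi|$, the momentum equation becomes $H_LW=0$, where $W=W'=0$ at the plates and

$$
H_L=\mathcal H+\Psi[S+(1-\lambda S)G_\lambda],\qquad \mathcal H=M^2+\frac\lambda\sigma M-k^2RG_\lambda. \tag{15}
$$

The cosine expansion shows that $\|1-\lambda S\|\le1$ for $\operatorname{Re}\lambda\ge0$. It also shows that $\lambda S\to1$ as $L\to0$, strongly in $L^2$ and in the Sobolev space $H^1$, and in norm from $H^1$ to $L^2$. Hence $H_L\to\mathcal H+\Psi/\lambda$ in norm from $H^4$ to $L^2$, locally uniformly for $\lambda\notin(-\infty,0]$. The same holds for the transpose.

At $\lambda=0$ and $R=R_0$, the operator $\mathcal H$ equals $\mathcal H_0=M^2-k^2R_0G\ge0$. Its kernel is spanned by a real function $W_0$ that is even about $z=1/2$, with $\|W_0\|=1$. Define

$$
\begin{gathered}
g_j=(W_0,G^jW_0),\qquad E=k^2R_0g_1=\|MW_0\|^2,\\
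\beta=(W_0,MW_0)/\sigma+k^2R_0g_2,\\
\mathcal H_0W_1=-(M/\sigma+k^2R_0G^2-\beta)W_0,\qquad (W_0,W_1)=0,\\
\kappa=g_3/g_1+(W_1,\mathcal H_0W_1)/E.
\end{gathered}\tag{16}
$$

Put $r=R/R_0-1$. Second order perturbation theory gives the small eigenvalue of $\mathcal H$ and its eigenfunction, normalized by $(W,W)=1$:

$$
\begin{aligned}
e&=\beta\lambda-E(r+\kappa\lambda^2)+O(|\lambda|^3+|r\lambda|+r^2),\\
W&=W_0+\lambda W_1+O(|\lambda|^2+|r|).
\end{aligned}
$$

The limiting dispersion relation is $F=e+\Psi/\lambda=0$. For each small $|\psi|$ it has roots $\pm i\omega$, at $r=\kappa\omega^2+O(\omega^4)$ with $\Psi=\beta\omega^2+O(\omega^4)$. By Rouché's theorem these are the only zeros of $\lambda e+\Psi$ in a fixed disk about $0$, and they are simple. At $\lambda=i\omega$,

$$
\partial_\lambda F=2\beta-2i\kappa E\omega+O(\omega^2),\qquad \mu=-\frac{R\,\partial_RF}{\partial_\lambda F}=\frac E{2\beta}+O(\omega). \tag{17}
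$$

This simple transversal crossing persists for small $L>0$.

Next we exclude other eigenvalues, including those near $\lambda=0$ where the limit is singular. The $x$-independent modes decay diffusively. For any other wave number of the cell, suppose that $H_LV=0$ with $\|V\|=1$ and $\operatorname{Re}\lambda\ge0$. Take the real part of $(V^*,H_LV)=0$. Since $\operatorname{Re}(V^*,SV)\ge0$, $k^2\|G_\lambda\|\le1$, and $r=O(\psi)$, we obtain, uniformly in the wave number,

$$
(V^*,\mathcal H_0V)+\frac{\operatorname{Re}\lambda}\sigma(V^*,MV)+k^2R_0\operatorname{Re}(V^*,[G-G_\lambda]V)\le\text{const}\,|\psi|. \tag{18}
$$

All three terms are nonnegative. For the wave numbers other than $\pm k_c$, $\mathcal H_0$ is uniformly positive, so (18) is impossible for small $|\psi|$.

For $\pm k_c$, the first term bounds $(V^*,MV)$. At least half the weight of $V$ thus lies in sine modes whose eigenvalues $\Lambda_j=j^2\pi^2+k^2$ are bounded. Since

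$$
\frac1{\Lambda_j}-\operatorname{Re}\frac1{\Lambda_j+\lambda}\ge\frac{|\lambda|^2}{\Lambda_j(\Lambda_j+|\lambda|)^2},
$$

the third term gives $|\lambda|\le\text{const}\,|\psi|^{1/2}$. The full identity $(V^*,H_LV)=0$ now yields

$$
\Psi|(V^*,SV)|\le\text{const}\,(|\lambda|+|\psi|).
$$

The eigenvalues of $S$ all lie in one quadrant, so Jensen's inequality gives

$$
|(V^*,SV)|\ge\frac{1}{\sqrt2\,[\,|\lambda|+L(V^*,MV)\,]}.
$$

For $L\le|\psi|$ the last two inequalities imply $|\lambda|\ge\text{const}\,|\psi|^{1/2}$. At fixed $\psi$, therefore, $\lambda$ lies in a compact half annulus. There $H_L$ converges uniformly, and its limit is invertible except at $\pm i\omega$. We thus have a Hopf point.

To evaluate $\Gamma$, let $W^\dagger$ be the null vector of the transpose of $H_L$ with $(W^\dagger,\partial_\lambda H_LW)=1$. Repeating the elimination that led to (15) with sources gives

$$
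\Theta^\dagger=k^2G_\lambda[1+\psi(1-\lambda S)]W^\dagger,\qquad X^\dagger=k^2SW^\dagger .
$$

As $L\to0$, the functions $W$ and $W^\dagger$ converge in $H^4$, the latter to $W/\partial_\lambda F$. Consequently, in $H^1$,

$$
X\to\frac{\psi RW}{i\omega},\qquad X^\dagger\to\frac{k^2W}{i\omega\,\partial_\lambda F},\qquad \Theta^\dagger\to\frac{k^2G_{i\omega}W}{\partial_\lambda F}. \tag{19}
$$

Moreover $\chi_C=\chi-2i\omega(2i\omega-L\partial_z^2)^{-1}\chi$, with Dirichlet conditions, tends to zero in $L^2$. Now let $\omega\to0$. Then $\chi\to1$, $m\to E/(2\beta)$, and $h,n\to2g_1$. Hence $\Gamma\to1/2$.

For the slope we need the TT coefficient $a$. The second order fields of a TW, per unit squared amplitude, are a mean temperature, a mean concentration $\bar c$, a mean flow $U$, and a second harmonic. The mean temperature has $\bar\theta'=2\operatorname{Re}(W^*\Theta)-Rn$.

Impermeability gives $L(\bar c-\psi\bar\theta)'=2\operatorname{Re}(W^*X)$, which appears singular as $L\to0$. However, with $\zeta=X-\psi\Theta$ the linear equation reads $i\omega X=\psi RW-LM\zeta$. The factor $L$ therefore cancels exactly:

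$$
(\bar c-\psi\bar\theta)'=-\frac2\omega\operatorname{Im}(W^*M\zeta).
$$

This field enters $a$ through $-\int X^\dagger W\bar c\,'$. After one integration by parts, only first derivatives of $\zeta$ and $X^\dagger$ occur. By (19) the integral converges, and its limit is obtained by inserting $\zeta=\psi[RW/(i\omega)-\Theta]$. Using $M\Theta=RW-i\omega\Theta$, this amounts to

$$
-\bar c\,'=\psi R\Big[n-\frac2{\omega^2}\operatorname{Re}(W^*MW)\Big]. \tag{20}
$$

The second harmonic is governed by $H_L$ at $(2k,2i\omega)$, which is uniformly invertible by the argument following (18). Its sources converge in $L^2$. So its velocity and temperature converge in $H^2$, and its concentration in $L^2$. This suffices for its contribution to $a$, after moving one derivative onto $W^*X^\dagger$.

In the limit, the first order concentration is a multiple of the stream function and is therefore not advected by the first order flow. The second harmonic of the concentration is then the same multiple of the second harmonic of the stream function. The two cross terms in the $C$ equation cancel by antisymmetry of the Jacobian. The third order concentration source reduces to

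$$
j_C=-W\bar c\,'-ikUX.
$$

Both $X$ and $U$ are $O(\omega)$, the latter because the Reynolds stress is proportional to $\operatorname{Im}(W'W^*)$. By (19), the term with $U$ contributes $O(\omega)$ to $a$. The momentum and temperature sources differ by $O(\omega)$ from those of the pure fluid, whose amplitude equation is $\beta\dot A=E(\epsilon-K_0n|A|^2)A$. Inserting (20) and $W=W_0+i\omega W_1+O(\omega^2)$, we obtain

$$
a\,\partial_\lambda F=-EK_0n-\frac{2i\beta I}\omega+4\beta J+O(\omega),
$$

where $I=(W_0,\Phi)$, $J=(W_1,\Phi)$, and $\Phi=W_0^2MW_0$. With (17) this gives

$$
\lim_{\psi\to0^-}\,\lim_{L\to0}\frac1s=K_0-\frac{\kappa I}{g_1}-\frac{2\beta J}{Eg_1}. \tag{21}
$$

It remains to bound (21). We compare $W_0$ with the unit vector $P=\sqrt{630}\,z^2(1-z)^2$. One has $(P,MP)=12+k^2$ and $\|MP\|^2=504+24k^2+k^4$. The squared coefficients of $P$ in the basis $\sqrt2\sin j\pi z$ are

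$$
\frac{20160\,(12-j^2\pi^2)^2}{(j\pi)^{10}}=0.977040,\ 0.021518,\ 0.001215,\dots\qquad(j=1,3,5,\dots).
$$

These give $(P,GP)=0.0501$ to the digits shown. The first three terms already give $(P,\mathcal H_0P)<0.16$.

Dropping the condition $W'=0$ can only lower eigenvalues, by the min-max principle. The second even eigenvalue of $\mathcal H_0$ is therefore at least $\Lambda_3^2-k^2R_0/\Lambda_3>9500$. For a suitable sign of $W_0$, the difference $d=W_0-P$ thus obeys

$$
\|d\|<0.0042,\qquad \|Md\|<0.42,\qquad \max|d|<0.014. \tag{22}
$$

The second bound uses $\|Md\|^2=(P,\mathcal H_0P)+k^2R_0(d,Gd)$. The third uses $\max d^2\le\|d\|\|d'\|$ and $\|d'\|^2\le\|d\|\|Md\|$. It follows that

$$
0.0496<g_1<0.0506,\qquad 822<E<840,\qquad 21.4<(W_0,MW_0)<22.
$$

The part of $W_0$ orthogonal to $\sin\pi z$ has norm below $0.156$, and $k^2R_0/\Lambda_1^2<43.3$. Also $\|(G^2-g_2)W_0\|\le\|(G^2-\Lambda_1^{-2})W_0\|$. For $\sigma\ge1$ we conclude that $\beta<65.3$ and

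$$
\|\mathcal H_0W_1\|<\sqrt{840-21.4^2}+43.3\times0.156<26.4,\qquad \|W_1\|<0.0028 .
$$

Jensen's inequality gives $g_3\ge g_1^3$, and $g_3/g_1\le\Lambda_1^{-2}$. Hence $g_1^2\le\kappa<0.0027$.

For $\Phi_P=P^2MP$, polynomial integration gives

$$
44.04<I_P=(P,\Phi_P)<44.07,\qquad \|\Phi_P\|<48,\qquad \|\Phi_P-I_PP\|<19.
$$

Now $\Phi-\Phi_P=W_0^2Md+d\,(W_0+P)MP$, with $\max P<1.57$ and $\max|MP|<50.2$. By (22), $\|\Phi-\Phi_P\|<1.73$. Therefore

$$
42<I<46.1,\qquad |J|=|(W_1,\Phi-I_PW_0)|\le21\|W_1\|.
$$

The three terms of (21) thus satisfy

$$
0.698<K_0<0.704,\qquad 2.08<\frac{\kappa I}{g_1}<2.51,\qquad \frac{2\beta|J|}{Eg_1}<0.19.
$$

The limit of $1/s$ lies between $-2.01$ and $-1.18$. This proves (14) and Result 3. ∎

In this regime a fixed current reduces the initial backward excursion by the factor $1+s$, which lies between $0.15$ and $0.51$, but does not reverse it. This is consistent with the smaller but nonzero QT hysteresis found in [3]. By (11), the static law reverses the TW branch for all $0.51\le\gamma<1$.

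The proof gives no explicit thresholds for $\psi$ and $L$, so it does not certify (14) at the particular parameters of [3]. Results 1 and 2 need no smallness of $\psi$ or $L$. Moreover, $\Gamma$ depends analytically on $(\sigma,L,\psi)$. It is therefore nonzero almost everywhere on any connected three-parameter family of Hopf points that meets the regime of Result 3.

In summary, a linear heater acts on the onset of convection through two numbers, its impedances at frequency zero and at twice the Hopf frequency. The first sets the direction of the bifurcation, and the second selects between TWs and SWs. A fixed heat current fixes both, and for weak Soret coupling and slow concentration diffusion it leaves both waves unstable at onset. A second order filter on the plate temperature can stabilize either wave, without observing the pattern, pinning its phase, or imposing a modulation. How far along the branches this stabilization extends remains open.

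---

[1] A. Alekseev, S. Bose, P. Rodin, and E. Schöll, Phys. Rev. E **57**, 2640 (1998).

[2] F. H. Busse, J. Fluid Mech. **28**, 223 (1967).

[3] P. Matura and M. Lücke, *Driving convection by a temperature gradient or a heat current*, arXiv:nlin/0601049 (2006).

[4] P. Kolodner, G. Flätgen, and I. G. Kevrekidis, Phys. Rev. Lett. **83**, 730 (1999).

[5] H. Riecke, J. D. Crawford, and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988); D. Walgraef, Europhys. Lett. **7**, 485 (1988). The coefficient $m$ in (5) is the parametric coupling of these works. In (9) the SW generates the modulation itself.

[6] E. H. Abed and J.-H. Fu, Syst. Control Lett. **7**, 11 (1986); J.-H. Fu and E. H. Abed, Automatica **29**, 999 (1993); G. Gu, X. Chen, A. G. Sparks, and S. S. Banda, SIAM J. Control Optim. **37**, 934 (1999). For nonlinear feedback in a convection loop, see P. K. Yuen and H. H. Bau, J. Fluid Mech. **317**, 91 (1996).

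[7] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Ch. 6; M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, London, 2011).

[8] M. Golubitsky, I. Stewart, and D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II (Springer, New York, 1988), Ch. XVII.

[9] The threshold $s=-1$ was found in [3], where the stabilized range is printed as $s>-1$. Equation (6) of that paper divides the TT slopes at onset by $1+s$, and so also gives $s<-1$.

[10] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, Oxford, 1961), Ch. II.

[11] A. Schlüter, D. Lortz, and F. Busse, J. Fluid Mech. **23**, 129 (1965).

[12] D. Bensimon, A. Pumir, and B. I. Shraiman, J. Phys. France **50**, 3089 (1989).

[13] W. Schöpf and W. Zimmermann, Phys. Rev. E **47**, 1739 (1993).
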